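\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\hrt}{\heartsuit}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{$q$-masses and the 2-Calabi--Yau categories of type $ADE$}
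\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study the closure of the space of Bridgeland stability conditions of a 2-Calabi--Yau quiver category under the $q$-mass map.
Bapat, Becker, and Licata conjectured that this map is an embedding, and that in type $ADE$ the closure is a ball.
We prove the first statement in type $ADE$ for every $q>0$.

For $q\neq1$, the second statement holds exactly in rank at most two: the closure is a disk in type $A_2$, and it is not locally connected in higher rank.
For $q=1$, we show that the closure is not a manifold in types $D_n$ ($n\geq5$), $E_6$, $E_7$, and $E_8$.

\section{Introduction}

\subsection{Compactification by $q$-masses}
Let $\Gamma$ be a connected quiver with $n$ vertices, let $\C_\Gamma$ be its 2-Calabi--Yau category, and let $\bS$ be the set of isomorphism classes of spherical objects.
Fix $q>0$.
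Given a stability condition $\tau$ with central charge $Z$, an object $X$ whose Harder--Narasimhan (HN) factors $A_i$ have phases $\phi_i$ has \emph{$q$-mass}
\[m_{q,\tau}(X)=\sum_i q^{\phi_i}|Z(A_i)|.\]
By analogy with Teichm\"uller theory, Bapat, Deopurkar, and Licata \cite{BDL1} introduced the map
\[m_q\colon\Stab(\C_\Gamma)/\CC\to\mathbb{P}(\RR^{\bS}),\qquad \tau\mapsto[m_{q,\tau}(X)]_{X\in\bS}.\]
We write $M_q$ for its image and $\ol M_q$ for the closure of the image.
They proved that $m_q$ is injective and that $\ol M_q$ is compact.
For $q=1$, they showed that $m_q$ is an embedding in types $A_2$ and $\widehat A_1$, and that $\ol M_1$ is a closed disk in type $A_2$.

Bapat, Becker, and Licata \cite[Theorem 1.1]{BBL} treated type $A_2$ for all $q$.
There $m_q$ is an embedding of an open disk, and $\ol M_q\setminus M_q$ is a circle, which they described using $q$-deformed rational numbers.
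They left open whether $\ol M_q$ is a closed disk, and proposed the following.

\begin{conjecture}[{\cite[Conjecture 4.3]{BBL}}]\label{conj}
For every connected quiver $\Gamma$ and every $q>0$:
\begin{enumerate}
\item $m_q$ is a topological embedding;
\item the compactification $\ol M_q$ is a manifold with boundary;
\item if $\Gamma$ has type $ADE$, then $\ol M_q$ is a closed ball.
\end{enumerate}
\end{conjecture}

The construction has since been studied for curves \cite{KKO1} and K3 surfaces \cite{Deo,KKO2}.
Halpern-Leistner and Robotis \cite{HLR} prove a general embedding theorem for a finer invariant, which records the phases and masses of the HN factors of all objects.
In type $A_n$, the spherical objects are known to be dense in a piecewise-linear sphere of dimension $2n-3$ \cite{BDL3}.
As far as we know, apart from compactness, no part of Conjecture~\ref{conj} had been decided for a quiver with three or more vertices.

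\subsection{The compactification in type $ADE$}
Our main result is the following.

\begin{theorem}\label{main}
Let $\Gamma$ be of type $ADE$ and rank $n$, and let $q>0$.
\begin{enumerate}
\item The map $m_q$ is a homeomorphism onto $M_q$, and $M_q$ is open in $\ol M_q$.
\item If $n=2$, then $\ol M_q$ is a closed disk with interior $M_q$.
\item If $n\geq3$ and $q\neq1$, then $\ol M_q$ is not locally connected.
This holds, more generally, for every connected quiver that has $A_3$ as a full subquiver.
\item If $q=1$ and $\Gamma$ has type $D_n$ with $n\geq5$, or type $E$, then $\ol M_q$ is not a manifold with boundary.
\end{enumerate}
\end{theorem}

In rank one, $\ol M_q$ is a point.
So the conjecture is completely decided for $q\ne1$ in type $ADE$.

\begin{cor}
Let $\Gamma$ be of type $ADE$ and let $q\neq1$.
The following are equivalent: $\ol M_q$ is a closed ball; $\ol M_q$ is a manifold with boundary; $\Gamma$ is $A_1$ or $A_2$.
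\end{cor}

The two failures have different causes.
For $q\neq1$, iterating a spherical twist in one direction contracts $\ol M_q$ towards the locus where the twisting object has mass zero.
One fibre of this contraction has a gap, and the translates of the gap accumulate.
For $q=1$, the set $\ol M_1\setminus M_1$ contains a cell of the same dimension as $M_1$.

We do not decide whether $\ol M_1$ is a ball in types $A_n$ ($n\geq3$) and $D_4$.
These are the only cases of Conjecture~\ref{conj} in type $ADE$ that remain.
We also do not address Conjecture~\ref{conj}(1) outside type $ADE$.

\subsection{Ranks of morphisms}
Our main tool is the \emph{rank} of a morphism, which measures the defect in the triangle inequality for its cone.
Rank functions on triangulated categories are due to Chuang and Lazarev \cite{CL}, who observed that masses give examples.
In \S\ref{sec:rank} we write the rank as an integral over the hearts of a stability condition.
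This is a version of the Cauchy--Crofton formula, whose analogue for flat surfaces is used by Duchin, Leininger, and Rafi \cite{DLR}.
We deduce that two morphisms spanning Serre dual lines cannot both have positive rank.
This is a categorical form of the pointedness of tight arcs in \cite{BDL3}, and it extends the $q$-degeneracy lemma of \cite[\S4]{BBL}.

The four parts of Theorem~\ref{main} are proved in \S\S\ref{sec:embedding}--\ref{sec:DE}.
Appendix~\ref{app} collects our conventions and the standard facts that we use.

\section{The rank of a morphism}\label{sec:rank}
In this section $\Gamma$ and $q$ are arbitrary.
We fix a stability condition $\tau=(\cP,Z)$ and abbreviate $m_{q,\tau}$ to $m$.

\subsection{An integral formula}
For $\theta\in\RR$, let $H_\theta$ be the cohomology functor with values in the heart $\cP(\theta,\theta+1]$.
The function $\ell_\theta=\operatorname{Im}(e^{-i\pi\theta}Z)$ is additive and non-negative on this heart.
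An HN factor $A$ of $X$ of phase $\phi$ contributes $|Z(A)|\sin\pi(\phi-\theta)$ to $\ell_\theta(H_\theta X)$ if $\phi-1\leq\theta\leq\phi$, and nothing otherwise.
So $\theta\mapsto\ell_\theta(H_\theta X)$ is continuous, with compact support.
The same holds for $\theta\mapsto\ell_\theta(\im H_\theta f)$, for any morphism $f$, by the long exact sequence of its cone.

\begin{definition}
Set $c_q=\int_0^1q^{-s}\sin(\pi s)\,ds$.
The \emph{rank} of a morphism $f$ is
\[\rho(f)=c_q^{-1}\int_\RR q^\theta\,\ell_\theta(\im H_\theta f)\,d\theta .\]
We call $f$ \emph{null} if $\rho(f)=0$.
\end{definition}

\begin{lemma}[Ranks]\label{ranks}
Let $f,f'\colon X\to Y$ and $g\colon Y\to W$ be morphisms.
\begin{enumerate}
\item We have $\rho(\mathrm{id}_X)=m(X)$, $\rho(f[1])=q\rho(f)$, and $\rho(f+f')\leq\rho(f)+\rho(f')$.
\item If $f,g$ are consecutive maps of an exact triangle, then $\rho(f)+\rho(g)=m(Y)$.
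\item We have $\rho(f)+\rho(g)-m(Y)\leq\rho(gf)\leq\min(\rho(f),\rho(g))$.
\item The map $f$ is null if and only if $H_\theta f=0$ for almost all $\theta$.
In particular, being null does not depend on $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The contribution of $A$ above integrates to $c_qq^\phi|Z(A)|$, so $\rho(\mathrm{id}_X)=m(X)$.
The formula for $f[1]$ is a change of variable.
The remaining assertions of (1)--(3) hold for each $\theta$ separately, because $\ell_\theta$ is additive and non-negative.
If $\theta$ is not congruent modulo $1$ to an HN phase of $Y$, then $\ell_\theta$ is positive on every non-zero subobject of $H_\theta Y$.
This gives (4).
\end{proof}

For an exact triangle $X\to E\to Y\xrightarrow{e}X[1]$, it follows that
\begin{equation}\label{defect}
m(E)=m(X)+m(Y)-(1+q^{-1})\rho(e).
\end{equation}
In particular we recover the triangle inequality for $q$-masses \cite{Ike,HLR}.

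\subsection{Duality}
\begin{lemma}[Duality]\label{duality}
If no non-zero element of $\Hom(X,Y)$ is null, then every element of $\Hom(Y,X[2])$ is null.
\end{lemma}
\begin{proof}
The null elements of $\Hom(Y,X[2])$ form a subspace.
It suffices to show that each non-zero $f\colon X\to Y$ pairs non-trivially with this subspace.

Choose $\theta$ with $H_\theta f\neq0$.
Then the induced map of HN truncations $\bar f\colon X_{>\theta}\to Y_{\leq\theta+1}$ is non-zero.
So it pairs non-trivially with some $\bar g\colon Y_{\leq\theta+1}\to X_{>\theta}[2]$.
By functoriality of the pairing, $f$ pairs non-trivially with the composite
\[Y\to Y_{\leq\theta+1}\xrightarrow{\bar g}X_{>\theta}[2]\to X[2].\]
No interval $(\theta',\theta'+1]$ contains both a phase $\leq\theta+1$ and a phase $>\theta+2$.
Hence $\bar g$ is null, and so is the composite.
\end{proof}

We call spherical objects $X,Y$ \emph{adjacent} if $\Hom^*(X,Y)$ is one-dimensional and lies in degree $1$.
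Their two non-split extensions are then $\s_YX$ and $\s_Y^{-1}X$.
By Lemma~\ref{duality}, one of the two extension classes is null.
So \eqref{defect} gives
\begin{equation}\label{max}
\max\big(m(\s_YX),\,m(\s_Y^{-1}X)\big)=m(X)+m(Y).
\end{equation}

\subsection{The cone of masses}
Let $K\subset\RR^\bS$ be the closure of the set of all mass functions $m_{q,\tau}$.
It is a cone, and it is preserved by precomposition with spherical twists.
Closed conditions on masses of spherical objects, such as \eqref{max}, hold on all of $K$.

Set $\|m\|=\sum_im(P_i)$, where the $P_i$ are the standard generators.
The triangle inequality gives constants $C_X$ with $0\leq m(X)\leq C_X\|m\|$ on $K$.
Hence $\{m\in K:\|m\|\leq r\}$ is compact, and
\[\ol M_q\cong\{m\in K:\|m\|=1\},\qquad K\setminus0\cong\ol M_q\times\RR_{>0}.\]

\section{The mass map is an embedding}\label{sec:embedding}
Here $\Gamma$ has type $ADE$, and we prove Theorem~\ref{main}(1).
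The set $\bS$ is countable, so we may work with sequences.
Fix stability conditions $\tau_k$ and $\tau=(\cP,Z)$ whose $q$-masses satisfy $m_k\to m$ pointwise on $\bS$.
Write $\rho_k$ and $\rho$ for the corresponding ranks.
Unless we say otherwise, phases and HN filtrations are those of $\tau$.

The $\tau$-stable objects are spherical, and there are finitely many up to shift.
By the triangle inequality, there are $\e_k\to0$ such that
\begin{equation}\label{upper}
m_k(X)\leq(1+\e_k)\,m(X)\quad\text{for every object }X.
\end{equation}
Call an object $X$ \emph{good} if $m_k(X)\to m(X)$.
Spherical objects are good, and direct sums of good objects are good.
If a good object has a filtration on which $m$ is additive, then its factors are good, by \eqref{upper} and the triangle inequality.

\begin{lemma}\label{persist}
The following holds for all large $k$.
If $A\in\cP(\phi)$ and $B\in\cP(\psi)$ are good and $\phi\leq\psi<\phi+1$, then every non-zero $f\colon A\to B$ has $\rho_k(f)>0$.
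\end{lemma}
\begin{proof}
The heart $\cP[\phi,\phi+1)$ is the category of finite-dimensional modules over a finite-dimensional algebra $\Lambda$.
The good objects of $\cP(\phi)$ are closed in this heart under direct sums, subobjects, and quotients.
Let $J$ be the intersection of their annihilators.
Then $\Lambda/J$ embeds in a finite direct sum of them, so they are exactly the $\Lambda/J$-modules.
Put $G_\phi=\Lambda/J\oplus(\Lambda/J)^*$.
Every good object of $\cP(\phi)$ is both a quotient and a subobject of a power of $G_\phi$.

Given $f$, we can therefore find a non-zero composite $G_\phi\to A\to B\to G_\psi$.
By Lemma~\ref{ranks}(3), we may assume that $A=G_\phi$ and $B=G_\psi$.
Up to shift, this leaves finitely many pairs $(A,B)$.

For $\psi-1<\theta<\phi$, the object $\im H_\theta f$ is non-zero and has phases in $[\phi,\psi]$.
There are finitely many stable objects with such phases, so $\rho(f)\geq c$ for some $c>0$ independent of $f$.
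By \eqref{defect},
\[(1+q)\rho(f)=m(B)+q\,m(A)-m(\Cone f),\]
and likewise for $\rho_k$.
Since $A$ and $B$ are good, \eqref{upper} gives $\rho_k(f)\geq c-o(1)$, uniformly in $f$.
\end{proof}

\begin{prop}\label{stables}
For all large $k$, every $\tau_k$-stable object is $\tau$-semistable.
\end{prop}
\begin{proof}
Take $k$ as in Lemma~\ref{persist}.
Let $X$ be an object with good HN factors.
Let $A$ be its first HN factor, of phase $\phi$, and form the triangle
\[A\to X\to V\xrightarrow{e}A[1].\]
We claim that $\rho_k(e)=0$, and we induct on the number of HN factors.
By Lemma~\ref{duality}, it suffices to show that $\rho_k(f)>0$ for each non-zero $f\colon A[-1]\to V$.

Let $\psi$ be the least HN phase of $V$ for which the induced map $A[-1]\to V_{\leq\psi}$ is non-zero.
This map factors as
\[A[-1]\xrightarrow{f'}B\xrightarrow{\iota}V_{\leq\psi},\]
where $B$ is the HN factor of phase $\psi$.
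Since $f'\neq0$, we have $\phi-1\leq\psi<\phi$, so $\rho_k(f')>0$ by Lemma~\ref{persist}.
The inductive hypothesis for $V_{\leq\psi}$ gives $\rho_k(\iota)=m_k(B)$.
By Lemma~\ref{ranks}(3), we get $\rho_k(f)\geq\rho_k(\iota f')\geq\rho_k(f')>0$, proving the claim.

Now let $X$ be $\tau_k$-stable.
It is spherical, so its HN factors are good.
By the claim, the cohomology functors of $\tau_k$ give exact sequences
\[0\to H_\theta A\to H_\theta X\to H_\theta V\to0\]
for almost all $\theta$.
Thus $A$ and $V$ have no $\tau_k$-HN phase other than that of $X$.
As $X$ is $\tau_k$-stable, $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The map $m_q$ is continuous and injective.
So it suffices to show that some subsequence of $\tau_k$ converges to $\tau$ modulo $\CC$.

Let $N$ be the number of positive roots.
Modulo $1$, the $\tau_k$-stable objects have at most $N$ phases.
Using the $\CC$-action to rotate and rescale $\tau_k$ without changing $m_k$, we may assume that all these phases are at distance at least $1/(2N)$ from the integers.

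The simple objects $S_1,\dots,S_n$ of the $[0,1)$-heart of $\tau_k$ are $\tau_k$-stable and spherical.
By Proposition~\ref{stables}, they belong, up to shift, to a finite set independent of $k$.
Their relative shifts are determined, because $\Gamma$ is connected and $S_i,S_j$ are adjacent for each edge $ij$.
After passing to a subsequence and rotating by integers, we may assume that the $S_i$ do not depend on $k$.

We have $m_k(S_i)\to m(S_i)>0$, and the $\tau_k$-phase of $S_i$ stays in a compact subset of $(0,1)$.
So the central charges of the $S_i$ stay in a compact subset of the open upper half-plane.
Hence a subsequence of $\tau_k$ converges to some $\tau'$.
By continuity, $\tau'$ and $\tau$ have the same masses on $\bS$, and by injectivity they agree modulo $\CC$.

Finally, $M_q$ is locally compact and dense in the Hausdorff space $\ol M_q$, so it is open.
\end{proof}

\section{The compactification in type $A_2$}\label{sec:A2}
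Let $\Gamma=A_2$.
The spherical objects up to shift are the vertices of the Farey tessellation, equivariantly for the braid group \cite{RZ}.
The edges are the pairs that become adjacent after a shift.
The two triangles on an edge correspond to the two non-split extensions of the pair.

\subsection{Weights on the Farey tessellation}
Let $X\to E\to Y\to X[1]$ be a Farey triangle.
For a function $m$ on $\bS$ satisfying $m(X[1])=q\,m(X)$ throughout, define the \emph{weights} $a,b,c$ of this triangle at its edges $XE$, $EY$, $XY$ by
\[m(X)=a+q^{-1}c,\qquad m(Y)=b+c,\qquad m(E)=a+b.\]
Up to normalisation, these are the $q$-Gromov coordinates of \cite{BBL}.
Shifting or rotating the triangle multiplies them by powers of $q$.
For a stability condition, they are the ranks of the three maps.

Let $K'$ be the set of functions for which all weights are non-negative and, at every edge, one of the two weights is zero.
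By Lemma~\ref{duality}, $K\subset K'$.

We say that $m$ is \emph{free} on one side of an edge if its values there are generated from the edge by the rule $m(E)=m(X)+m(Y)$, applied to successive triangles.
These values are linear, with non-negative coefficients, in the two values on the edge.

\begin{lemma}\label{free}
If $m\in K'$ has weight zero on one side of an edge, then $m$ is free on that side.
\end{lemma}
\begin{proof}
Suppose that $c=0$, so that $a=m(X)$.
If $a>0$, the weight on the far side of $XE$ vanishes by the definition of $K'$.
If $a=0$, that weight vanishes because it is at most a multiple of $m(X)$.
The same applies to $EY$, and we conclude by induction.
\end{proof}

\subsection{The closed disk}
\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $e_0$ be the edge $P_1P_2$, and call its sides $+$ and $-$.
For $s\in[0,1]$, let $F^\pm_s$ be the set of $m\in K'$ that are free on the side $\mp$ and have $m(P_1)=s$ and $m(P_2)=1-s$.
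By Lemma~\ref{free}, these sets cover $\{m\in K':\|m\|=1\}$.

We describe $F_s^+$.
In the first triangle on the $+$ side, the weight $c$ at $e_0=XY$ lies between $0$ and $\bar c=\min(q\,m(X),m(Y))$.
If $c<\bar c$, then $a,b>0$, so $m$ is free beyond the other two edges.
If $c=\bar c$, then $a$ or $b$ vanishes, and we let $e_1$ be the corresponding edge.
The function is free beyond the third edge, and we repeat the analysis beyond $e_1$.
When $a=b=0$, we have $m(E)=0$, the function is free beyond both edges, and the choice of $e_1$ is immaterial.

Let $m_s^j$ be the function obtained by taking the largest weight in the first $j$ steps and then extending freely.
It depends continuously on $s$.
We have shown that $F_s^+$ is the path formed by the segments $[m_s^{j-1},m_s^j]$, together with its endpoint $m_s^\infty=\lim_jm_s^j$.
Increasing $c$ decreases $m(E)$, so functions decrease pointwise along this path.
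The path is constant exactly when $s\in\{0,1\}$.

We claim that every point of $F_s^+$ other than $m_s^\infty$ is a mass function.
Such a point has, at some edge $XY$, positive values $u,v$, weight zero on one side, and weight $c\in[0,\bar c)$ on the other.
By Lemma~\ref{free}, these data determine it.
Consider the stability condition whose heart has simple objects $X,Y$, of masses $u,v$ and phases $0,\delta$, where $0\leq\delta<1$.
The object $E$ is semistable, with central charge $u+q^{-\delta}ve^{i\pi\delta}$.
At $\delta=0$, both weights at $XY$ vanish.
As $\delta\to1$, the mass of $E$ tends to $\max(u-q^{-1}v,\,v-qu)$, so the weight on the side of $E$ tends to $\bar c$.
The claim follows from the intermediate value theorem.
The same discussion applies to $F_s^-$, and taking closures gives $K=K'$.

Choose $\e_X>0$ with $\sum_{X\in\bS}\e_XC_X<\infty$, and set $L(m)=\sum_X\e_Xm(X)$.
This function is continuous on $\ol M_q$ and injective on each $F_s^\pm$.
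So the map
\[\ol M_q\to\RR^2,\qquad m\in F_s^\pm\ \longmapsto\ \big(s,\ \pm(L(m_s^0)-L(m))\big)\]
is continuous and injective.
Its image has the form $\{(s,t):-g_-(s)\leq t\leq g_+(s)\}$, where $g_\pm$ is positive on $(0,1)$ and zero at $0$ and $1$.

The function $g_+=\sup_j(L(m_s^0)-L(m_s^j))$ is lower semicontinuous.
It is upper semicontinuous because the image is compact.
The same holds for $g_-$, so the image is a closed disk.
Its interior lies in $M_q$ by the claim.
Since $M_q$ is a surface without boundary, invariance of domain shows that it misses the boundary circle.
\end{proof}

\section{Failure of local connectedness for $q\neq1$}\label{sec:nlc}
We now prove Theorem~\ref{main}(3), assuming only that $\Gamma$ has $A_3$ as a full subquiver.
Passing to the opposite category negates phases and exchanges $q$ with $q^{-1}$, so we take $0<q<1$.

\subsection{Chains of three spherical objects}
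A \emph{chain} $(X,P,Y)$ consists of spherical objects such that $P$ is adjacent to $X$ and to $Y$, and $\Hom^*(X,Y)=0$.
By our assumption on $\Gamma$, a chain exists.
Given one, set $X_k=\s_P^kX$, $Y_k=\s_P^kY$, $\omega=(\s_P\s_Y)^3$, and
\[U=\s_XY_1\cong\s_Y^{-1}X_{-1},\qquad V=\s_X^{-1}Y_{-1}\cong\s_YX_1.\]
The isomorphisms follow from \eqref{swap} and $\s_X\s_Y=\s_Y\s_X$.
Since $X$ is adjacent to $Y_{\pm1}$, we have exact triangles
\begin{equation}\label{UV}
Y_1\to U\to X\xrightarrow{e_U}Y_1[1],\qquad X\to V\to Y_{-1}\xrightarrow{e_V}X[1].
\end{equation}

\begin{lemma}\label{chain}\
\begin{enumerate}
\item The objects $U$ and $V$ are orthogonal to $P$, and hence fixed by $\s_P$.
\item The spaces $\Hom^*(Y,U)$, $\Hom^*(Y,V)$, and $\Hom^*(Y,Y_{-1})$ are one-dimensional, in degrees $0$, $2$, and $2$ respectively.
The space $\Hom^0(Y_1,Y_{-1})$ is one-dimensional.
\item The twist $\omega$ commutes with $\s_P$, and $\omega P\cong P[-2]$, $\omega Y\cong Y[-2]$, $\omega U\cong V$.
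\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{swap}, the functors $\s_X\s_P$ and $\s_X^{-1}\s_P^{-1}$ send the orthogonal pair $(X,Y)$ to $(P,U)$ and $(P,V)$.
This proves (1).

The objects $U,V,Y_{-1}$ arise by applying $\s_Y^{-1},\s_Y,\s_Y$ to objects adjacent to $Y$.
This gives the first statement of (2).
The triangle $Y\to Y_1\to P$ then gives
\[\Hom^0(Y_1,Y_{-1})\cong\Hom^0(P,Y_{-1})\cong\Hom^1(P,Y).\]

For (3), the functor $\s_P\s_Y$ sends $P\mapsto Y\mapsto Y_1[-1]\mapsto P[-2]$.
By the braid relation, $\omega$ commutes with $\s_P$ and equals $\s_Y\s_P^2\s_Y\s_P^2$.
So $\omega U\cong\s_Y\s_P^2X_{-1}\cong V$.
\end{proof}

\subsection{Iterated twists}
For any $W\in\bS$, apply $\s_P^k$ to the triangle defining $\s_PW$.
This bounds $|m(\s_P^{k+1}W)-m(\s_P^kW)|$ by a constant times $q^{-k}m(P)$, for all $m\in K$.
Hence
\[\pi(m)=\lim_{k\to-\infty}m\circ\s_P^k\]
exists, locally uniformly in $m$.
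The map $\pi\colon K\to K$ is continuous, and
\begin{equation}\label{proj}
\pi(m\circ\s_P)=\pi(m),\qquad \|m\|\leq\|\pi(m)\|+C\,m(P)
\end{equation}
for some constant $C$.

For $W=Y$, the triangles are
\[P[-k-1]\xrightarrow{u_k}Y_k\to Y_{k+1}\xrightarrow{v_k}P[-k].\]
The \emph{increments} $d_k=m(Y_{k+1})-m(Y_k)$ therefore satisfy
\begin{equation}\label{incr}
-q^{-k-1}m(P)\leq d_k\leq q^{-k}m(P).
\end{equation}
We call $d_k$ \emph{minimal} or \emph{maximal} if it attains the lower or the upper bound.
For a stability condition, $d_k$ is minimal exactly when $v_k$ is null, and maximal exactly when $u_k$ is null.
Applying \eqref{max} to $P[-k]$ and $Y_k$, we find that for each $k$,
\begin{equation}\label{alt}
d_{k-1}\text{ is minimal or }d_k\text{ is maximal.}
\end{equation}
These remarks apply to any adjacent pair.
The next proposition uses the whole chain.

\begin{prop}[Dichotomy]\label{dichotomy}
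Let $m\in K$ and $j\in\mathbb{Z}$.
Either $d_j$ is minimal, or
\[\inf_{k\leq j}\big(m(Y_{k-1})+q\,m(Y_{k+1})\big)\leq m(V)+q\,m(U).\]
\end{prop}
\begin{proof}
The infimum is continuous on $K$, because its terms converge locally uniformly as $k\to-\infty$.
Both alternatives are thus closed conditions, and we may assume that $m=m_{q,\tau}$.
Suppose that $v_j$ is not null.

If no $v_k$ with $k\leq j$ were null, then by \eqref{alt} every $u_k$ with $k\leq j$ would be null.
Nullity is independent of $q$, so $m_{1,\tau}(Y_k)=m_{1,\tau}(Y_{k+1})-m_{1,\tau}(P)$ for all $k\leq j$.
This is impossible, as masses are positive.
So there is some $k\leq j$ such that $v_k$ is not null and $v_{k-1}$ is null.

For this $k$, we have $\rho(u_{k-1})=m(P[-k])$.
By Lemma~\ref{ranks}(3), the composite $u_{k-1}v_k\colon Y_{k+1}\to Y_{k-1}$ is not null.
It spans $\Hom^0(Y_{k+1},Y_{k-1})$ by Lemma~\ref{chain}(2).
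By Lemma~\ref{duality}, the composite
\[Y_{k-1}\xrightarrow{\s_P^ke_V}X_k[1]\xrightarrow{\s_P^ke_U[1]}Y_{k+1}[2]\]
is null.
So Lemma~\ref{ranks}(3) gives $\rho(\s_P^ke_V)+q\rho(\s_P^ke_U)\leq q\,m(X_k)$.
On the other hand, $\s_P$ fixes $U$ and $V$, so \eqref{defect} and \eqref{UV} give
\begin{align*}
(1+q^{-1})\rho(\s_P^ke_V)&=m(X_k)+m(Y_{k-1})-m(V),\\
(1+q^{-1})\rho(\s_P^ke_U)&=m(X_k)+m(Y_{k+1})-m(U).
\end{align*}
Substituting, we obtain $m(Y_{k-1})+q\,m(Y_{k+1})\leq m(V)+q\,m(U)$.
\end{proof}

\subsection{A fibre with a gap}
We need a few values of the functional $\ol{\hom}_q(Y,-)$ of \cite{BDL1,BBL}.

\begin{lemma}\label{hom}
There is $h\in K$ with $h(Y)=q^{-2}-q^{-1}$, and with $h(W)=q^{-i}$ for each $W\in\bS$ such that $\Hom^*(Y,W)$ is one-dimensional and lies in degree $i$.
\end{lemma}
\begin{proof}
Choose a mass function $m$ with $m(Y)=q^{-2}-q^{-1}$.
The sequence $q^k\,m\circ\s_Y^k$, for $k\geq0$, is bounded in $K$.
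Let $h$ be a cluster point as $k\to\infty$.
Then $h(Y)=m(Y)$.

After a shift, we may assume that $W$ is adjacent to $Y$.
The increments of $m(\s_Y^kW)$ for $k\geq0$ cannot all be minimal, since masses are positive.
By \eqref{alt}, they are eventually maximal, that is, equal to $q^{-k}m(Y)$.
Hence $h(W)=q\,m(Y)/(1-q)=q^{-1}$.
\end{proof}

Set $x=\pi(h)$ and $t_*=q^{-2}-q^{-1}+1$.
The objects $U$, $V$, and $\omega V$ are fixed by $\s_P$.
By Lemmas~\ref{chain} and~\ref{hom}, every $m\in\pi^{-1}(x)$ therefore satisfies
\begin{equation}\label{values}
m(U)=1,\quad m(V)=q^{-2},\quad m(\omega V)=q^{-4},\quad m(V)+q\,m(U)=(1+q)t_*.
\end{equation}
Moreover $h(P)=q^{-1}$ and $h(Y_{-1})=q^{-2}$, so the increment $d_{-1}$ of $h$ is minimal.
By \eqref{alt}, all earlier increments of $h$ are minimal too.
Summing them gives
\[x(Y)=q^{-2}+\frac1{1-q}=\frac{t_*}{1-q}.\]

\begin{prop}[Gap]\label{gap}
If $t<t_*$ is sufficiently close to $t_*$, then there is no $m\in K$ with $\pi(m)=x$ and $m(P)=t$.
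\end{prop}
\begin{proof}
Suppose that $m$ exists, with $0<t<t_*$.
Summing \eqref{incr} from $-\infty$ gives
\[m(Y_k)\geq\frac{t_*-q^{-k}t}{1-q}.\]
So for all $k\leq-1$,
\[m(Y_{k-1})+q\,m(Y_{k+1})\geq(1+q)\,\frac{t_*-qt}{1-q}>(1+q)t_*.\]
By \eqref{values} and Proposition~\ref{dichotomy}, the increment $d_j$ is minimal for every $j\leq-1$.
Writing $\eta=m(Y)$, we obtain
\[\eta=\frac{t_*-t}{1-q}>0,\qquad m(Y_{-1})=t+\eta .\]
In the rest of the proof, implied constants depend only on $q$.

We now apply Proposition~\ref{dichotomy} a second time, to the triple $(V[1],Y,P)$, which is a chain by Lemma~\ref{chain}.
Its sequence of twists is $\s_Y^kP$, and $\s_YP\cong Y_{-1}$.
Its increment at $j=0$ is therefore $\eta$, which is positive and so not minimal.
The object playing the role of $U$ is
\[\s_{V[1]}Y_{-1}\cong\s_{Y_{-1}}^{-1}V[1]\cong X[1].\]
By Lemma~\ref{chain}(3), the object playing the role of $V$ is $\omega X[1]$.
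Also $m(\s_Y^kP)=t+O(\eta)$ uniformly for $k\leq1$, by \eqref{incr}.
The proposition thus gives
\begin{equation}\label{second}
(1+q)t\leq q\,m(\omega X)+q^2m(X)+O(\eta).
\end{equation}

We compute the right-hand side.
Since $X_1\cong\s_Y^{-1}V$ and $X_{-1}\cong\s_YU$, their masses are $q^{-2}+O(\eta)$ and $1+O(\eta)$.
By \eqref{max},
\[m(X)=q^{-2}-t+O(\eta).\]
The function $q^2\,m\circ\omega$ lies in $K$ and agrees with $m$ on $P,Y,U,V$, by Lemma~\ref{chain}(3) and \eqref{values}.
So the same formula holds for $q^2m(\omega X)$, and \eqref{second} becomes
\[(1+q)t\leq(q^{-1}+q^2)(q^{-2}-t)+O(\eta).\]
As $t\to t_*$, we have $\eta\to0$.
The left-hand side tends to $(1+q)t_*$, and the right-hand side tends to $(1-q)(1+q)t_*$.
So the inequality fails for $t$ close to $t_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Fix $t>0$ as in Proposition~\ref{gap}.
We have $x\neq0$, $x(P)=0$, and $\pi(x)=x$.
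The functions $h\circ\s_P^{-j}$ converge to $x$ and are positive on $P$.
So on any connected neighbourhood of $x$ in $K$, the function $m\mapsto m(P)$ takes every sufficiently small positive value.

Suppose that $\ol M_q$, and hence $K\setminus0$, is locally connected.
Then every neighbourhood $\mathcal O$ of $x$ contains some $m_{\mathcal O}$ with $m_{\mathcal O}(P)=q^jt$ for some $j$.
Put $m'_{\mathcal O}=m_{\mathcal O}\circ\s_P^j$.
Then $m'_{\mathcal O}(P)=t$, and $\pi(m'_{\mathcal O})=\pi(m_{\mathcal O})$ tends to $x$ as $\mathcal O$ shrinks.
By \eqref{proj}, the net $m'_{\mathcal O}$ is eventually bounded, so it has a cluster point $m\in K$.
This point satisfies $\pi(m)=x$ and $m(P)=t$, contradicting Proposition~\ref{gap}.
\end{proof}

\section{Types $D$ and $E$ at $q=1$}\label{sec:DE}
In this section $q=1$, and $\Gamma$ is of type $ADE$ and contains $D_5$.
Label this copy of $D_5$ so that $1,2,3,4$ form a path and $0$ is joined to $2$.
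Let $\cN\simeq\C_{A_3}$ be the subcategory generated by $P_1,P_2,P_3$, and let $B_4$ be the group generated by their twists $\s_1,\s_2,\s_3$.
We deduce Theorem~\ref{main}(4) from the following.

\begin{prop}\label{cell}
There is a continuous injection from a non-empty open subset of $\RR^{2n-1}$ to $K\setminus0$ whose image contains no mass function.
\end{prop}

The injection is the sum of three families of functions.
The first two families are shift-invariant, subadditive on triangles, and zero on $\cN$.
They are therefore invariant under $B_4$.

\subsection{Stability conditions in which $\cN$ collapses}
Let $I$ be the set of vertices other than $1,2,3$.
Take $Z=(Z_i)_{i\in I}$ in the open upper half-plane, $w=(w_1,w_2)\in\RR_{>0}^2$, and $\e>0$.
Let $m_\e$ be the mass function of the stability condition with heart $\hrt$ and central charges
\[Z(P_i)=Z_i\quad(i\in I),\qquad Z(P_1)=Z(P_3)=\sqrt{-1}\,\e w_1,\qquad Z(P_2)=\sqrt{-1}\,\e w_2 .\]
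For $A\in\hrt$ and $0\leq\theta<1$, the subobject $A_{>\theta}$ maximises $\ell_\theta$.
So the integral formula of \S\ref{sec:rank} reads
\[m_\e(A)=\frac\pi2\int_0^1\Big(2\max_{A'\subset A}\ell_\theta(A')-\ell_\theta(A)\Big)\,d\theta .\]
The maximum runs over finitely many classes, and the mass of any object is the sum of the masses of its cohomology objects.
Hence
\[\ol m_Z=\lim_{\e\to0}m_\e\]
exists, is continuous in $Z$, and does not depend on $w$.
It vanishes on $\cN$.

\subsection{Growth under the half twist}
For an object $X$, let $w(X)$ count the composition factors of all its cohomology objects, with weight $w_1$ for $P_1$ and $P_3$, weight $w_2$ for $P_2$, and weight $0$ otherwise.
This is subadditive on triangles, and $m_\e=\e w$ on $\cN$.

The half twist $\Delta\in B_4$ sends $P_i$ to $P_{4-i}[-1]$ for $i=1,2,3$, so it preserves $w$ on $\cN$.
Let $C_a\in\cN$ be the cone of the natural map $X\to\Delta^aX$.
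It has a filtration with factors $C_1,\Delta C_1,\dots,\Delta^{a-1}C_1$, and $w(C_{a+b})\leq w(C_a)+w(C_b)$.
So the limit
\[\mu_w(X)=\lim_{a\to\infty}\frac{w(C_a)}a=\lim_{a\to\infty}\frac{w(\Delta^aX)}a\]
exists.
The same argument applies to the coefficients of $w_1$ and $w_2$ separately, so $\mu_w$ is linear in $w$.

\begin{lemma}\label{mu}
Suppose that $X\in\bS$ is adjacent to one object $P_i$ among $P_1,P_2,P_3$, and orthogonal to the other two.
Then $\mu_w(X)=2w_1+w_2$ if $i\in\{1,3\}$, and $\mu_w(X)=2w_1+2w_2$ if $i=2$.
\end{lemma}
\begin{proof}
For $i=3$, the expression $\Delta=\s_1\s_2\s_3\s_1\s_2\s_1$ gives $\Delta X\cong\s_1\s_2\s_3X$.
The case $i=1$ is symmetric.
For $i=2$, the expression $\Delta=(\s_2\s_1\s_3)^2$ gives $\Delta X\cong\s_2\s_1\s_3\s_2X$.

In both cases, each twist is applied to an object adjacent to the twisting object.
For the last twist when $i=2$, this uses that $\s_3\s_2X$ is orthogonal to $P_2$, by the proof of Lemma~\ref{chain}(1).
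So $C_1$ lies in $\hrt$, with dimension vector $(1,1,1)$ or $(1,2,1)$ respectively.
Since $\Delta^jC_1\in\hrt[-j]$, the filtration of $C_a$ is its cohomology filtration, and $w(C_a)=a\,w(C_1)$.
\end{proof}

\subsection{Measured laminations}
Let $\ML\cong\RR^4$ be the space of measured laminations on the disk with four punctures, with continuous intersection form $i$ \cite{FLP}.
By Khovanov--Seidel \cite{KS} (see also \cite{BDL3}), the spherical objects $A$ of $\cN$ correspond, up to shift, to the simple arcs joining two punctures.
Write $\partial A$ for the curve bounding a neighbourhood of the arc.
For distinct arcs, their intersection formula reads
\[\dim\Hom^*(A,A')=\tfrac12\,i(\partial A,\partial A').\]
The mapping class group acts minimally on projective measured laminations.
So every $\lambda\in\ML$ is a limit of weighted curves $t_k\,\partial A_k$ with $t_k\to0$.

\begin{lemma}\label{lam}
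There is a continuous map $\ML\to\RR^\bS$, $\lambda\mapsto h_\lambda$, such that
\[h_\lambda(X)=\lim_kt_k\dim\Hom^*(A_k,X)\]
whenever $t_k\,\partial A_k\to\lambda$ and $t_k\to0$.
The values of $h_\lambda$ on the spherical objects of $\cN$ determine $\lambda$.
\end{lemma}
\begin{proof}
Separate the punctures by three vertical lines, and put the arc of $A$ in minimal position.
By \cite[\S4]{KS}, $A$ is represented by a twisted complex with one shifted copy of $P_j$ for each crossing with the $j$th line.
The differential has one component for each segment between consecutive crossings, and this component depends only on the isotopy type of the segment.

Fix a twisted complex representing $X$.
Then $\Hom^*(A,X)$ is the cohomology of a finite-dimensional complex with one block of bounded size for each crossing, in which only consecutive blocks interact.
Deleting the component of one segment leaves a complex, and changes the total dimension of the cohomology by a bounded amount.
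For a \emph{word} $u$, meaning the isotopy type of a run of consecutive crossings, let $n(u)$ be the total dimension of the cohomology of the corresponding piece.

Cut the arc into runs of $l$ crossings, with two shorter runs at the ends, and average over the $l$ ways to do so.
If the arc has $|A|$ crossings and contains the word $u$ exactly $\#_u(A)$ times, we get
\[\Big|\dim\Hom^*(A,X)-\frac1l\sum_{|u|=l}\#_u(A)\,n(u)\Big|\leq\frac{C|A|}l+C_l ,\]
where $C$ depends only on $X$, and $C_l$ only on $X$ and $l$.

The curve $\partial A$ runs twice along the arc, so $\#_u(\partial A)=2\#_u(A)+O_l(1)$.
The count $\#_u$ extends from curves to a continuous homogeneous function on $\ML$.
Indeed, it is the measure of a compact open set of geodesics, and $\ML$ embeds in the space of geodesic currents \cite{Bon}.
The same holds for the number of crossings.
It follows that the limit in the statement exists and equals
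\[\lim_{l\to\infty}\frac1{2l}\sum_{|u|=l}\#_u(\lambda)\,n(u),\]
and that this second limit is locally uniform in $\lambda$.
So $h_\lambda(X)$ is continuous in $\lambda$.

Finally, $h_\lambda(A')=\frac12i(\lambda,\partial A')$ for spherical $A'\in\cN$.
These numbers determine $\lambda$, because the multiples of the curves $\partial A'$ are dense in $\ML$.
\end{proof}

\subsection{Adding the three families}
For $A,X\in\bS$, let $\ol{\hom}(A,X)$ be $0$ if $X$ is a shift of $A$, and $\dim\Hom^*(A,X)$ otherwise.
The following is a form of the computation of limits of twists in \cite{BDL1}.
We include a proof.

\begin{lemma}\label{growth}
For $X\in\bS$, the cone $D_b$ of $X\to\s_1^bX$ satisfies
\[w(D_b)=b\,w_1\,\ol{\hom}(P_1,X)+O(1)\qquad(b\to\infty).\]
\end{lemma}
\begin{proof}
This is clear if $X$ is a shift of $P_1$, so assume that it is not.
Put $r=\dim\Hom^*(P_1,X)$.
The object $D_b$ has a filtration with factors $\Hom^*(P_1,X)\otimes P_1[1-j]$ for $0\leq j<b$.
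Each indecomposable object $E$ of the subcategory generated by $P_1$ has cohomology $P_1$ in an interval of consecutive degrees, and has $\dim\Hom^*(P_1,E)=2$ \cite{KYZ}.
For large $b$, the spaces $\Hom^*(P_1,X)$ and $\Hom^*(P_1,\s_1^bX)$ lie in disjoint degrees.
So $\dim\Hom^*(P_1,D_b)=2r$, and $D_b$ has $r$ indecomposable summands.

Let $E$ be one of them, and let $c$ be a large constant depending only on $X$.
Suppose that the cohomology of $E$ lies in degrees at most $b-c$.
Then $\Hom^2(E,\s_1^bX)=0$, so the map $E\to D_b\to X[1]$ induces an injection $\Hom^2(E,E)\to\Hom^2(E,X[1])$.
By Serre duality, $\Hom(X[1],E)\to\Hom(E,E)$ is surjective.
So $E$ is a summand of $X[1]$, which is impossible.

Dually, if the cohomology of $E$ lies in degrees at least $c$, then $\Hom^1(X,E)=0$ and $E$ is a summand of $\s_1^bX$.
This is also impossible.
Hence each of the $r$ summands has length $b+O(1)$.
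\end{proof}

\begin{lemma}\label{sum}
For all $Z$, $w$, and $\lambda$, the function $\Psi(Z,w,\lambda)=\ol m_Z+\mu_w+h_\lambda$ lies in $K$.
\end{lemma}
\begin{proof}
Fix $t>0$, and put $a=\lfloor1/\e\rfloor$ and $b=\lfloor t/(w_1\e)\rfloor$.
For $X\in\bS$, the maps
\[X\to\Delta^aX\to\Delta^a\s_1^bX\]
have cones $C_a$ and $\Delta^aD_b$.
The cohomology of these cones lies in degrees within $O(1)$ of $[0,a]$ and $[a,a+b]$ respectively, and has bounded length in each degree.

Consider the connecting maps $C_a\to X[1]$ and $\Delta^aD_b\to\Delta^aX[1]$.
In each case, $H_\theta$ is non-zero on both source and target only for $\theta$ in an interval of bounded length.
On that interval, $\ell_\theta(H_\theta(-))$ is $O(\e)$ on the source.
So both maps have rank $O(\e)$, and \eqref{defect} gives
\[m_\e(\Delta^a\s_1^bX)=m_\e(X)+\e\,w(C_a)+\e\,w(D_b)+O(\e).\]
Letting $\e\to0$ and using Lemma~\ref{growth}, we find that $\ol m_Z+\mu_w+t\,\ol{\hom}(P_1,-)\in K$.

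The first two terms are $B_4$-invariant.
So we may replace $P_1$ by any spherical object of $\cN$.
Now apply Lemma~\ref{lam} and the fact that $K$ is closed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cell}]
Let $\Omega$ be the set of $Z$ for which $\arg Z_4=\pi/2$ and the arguments of the $Z_i$ are distinct and occur in a fixed order, with $\arg Z_0>\arg Z_4$.
The map
\[\Psi\colon\Omega\times\RR_{>0}^2\times\ML\to K\setminus0\]
is continuous.
Its source is an open cell of dimension $(2(n-3)-1)+2+4=2n-1$.

We show that $\Psi$ is injective.
Restriction to $\cN$ recovers $\lambda$, and therefore also $\psi=\ol m_Z+\mu_w$.
To recover $w$, put $\gamma=\s_4\s_3\s_2$, $S=\gamma P_0$, and $T=\gamma P_1$.
These are uniserial objects of $\hrt$.
Read from the socle upwards, their composition factors are $P_0,P_2,P_3,P_4$ and $P_1,P_2,P_3,P_4$.
Since $\gamma P_3\cong P_2$ and $\gamma P_4\cong P_3$, the objects $S$ and $T$ are orthogonal to $P_2$, to $P_3$, and to each other.
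Moreover, $S$ and $T[-1]$ are adjacent to $P_1$.

Thus $(T[-1],P_1,S)$ is a chain.
Its object $R=\s_T\s_1S$ fits into a triangle
\[\s_1S\to R\to T[-1],\]
so its cohomology objects are $\s_1S$ and $T$.
It is orthogonal to $P_1$ by Lemma~\ref{chain}(1).
By the triangle, it is orthogonal to $P_3$ and adjacent to $P_2$.
Lemma~\ref{mu} and the inequality $\arg Z_0>\arg Z_4$ now give the following values.
\[
\begin{array}{c|cccc}
 & P_4 & P_0 & S & R\\ \hline
\ol m_Z & |Z_4| & |Z_0| & |Z_0|+|Z_4| & |Z_0|+2|Z_4|\\
\mu_w & 2w_1+w_2 & 2w_1+2w_2 & 2w_1+w_2 & 2w_1+2w_2
\end{array}
\]
Hence
\[\psi(P_0)+\psi(P_4)-\psi(S)=2w_1+2w_2,\qquad \psi(S)+\psi(P_4)-\psi(R)=2w_1.\]
This recovers $w$, and therefore $\ol m_Z$.

Next, $\ol m_Z(P_i)=|Z_i|$ for $i\in I$.
Suppose that $i,j\in I$ are joined by a path with no interior vertex in $I$, and that $\arg Z_i<\arg Z_j$.
The uniserial object along this path with socle $P_i$ is spherical, and $\ol m_Z$ takes the value $|Z_i+Z_j|$ on it.
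This recovers the angle between $Z_i$ and $Z_j$.
As $\Gamma$ is connected, we recover $Z$.

By Theorem~\ref{main}(1), the mass functions form an open subset of $K$.
Its preimage under $\Psi$ is open.
If $\lambda$ is a multiple of some $\partial A$, then $\Psi(Z,w,\lambda)$ vanishes on $A$, so it is not a mass function.
Such $\lambda$ are dense, so the preimage is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
Suppose that $\ol M_1$ is a manifold with boundary.
It is connected, and by Theorem~\ref{main}(1) it has an open subset that is a manifold of dimension $2n-2$.
So $K\setminus0$ is a manifold with boundary of dimension $2n-1$.
By invariance of domain, the image in Proposition~\ref{cell} contains a non-empty open subset of $K$.
This contradicts the density of the mass functions in $K$.
\end{proof}

\appendix
\section{Quiver categories and their stability conditions}\label{app}

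\subsection{The categories}
We work over an algebraically closed field of characteristic zero.
The category $\C_\Gamma$ is the category of finite twisted complexes over the zigzag algebra of $\Gamma$, as in \cite{BDL1,ST}.
It is generated by spherical objects $P_i$ indexed by the vertices.
For $i\neq j$, the space $\Hom^*(P_i,P_j)$ lies in degree $1$, and its dimension is the number of edges between $i$ and $j$.
The extension closure $\hrt$ of the $P_i$ is the standard heart.
All spaces $\Hom^*(X,Y)$ are finite-dimensional, and there are functorial perfect pairings between $\Hom(X,Y)$ and $\Hom(Y,X[2])$.

The twist in a spherical object $P$ is the autoequivalence defined by the triangles
\[\Hom^*(P,X)\otimes P\to X\to\s_PX .\]
It satisfies $\s_PP\cong P[-1]$, and we write $\s_i=\s_{P_i}$.
Objects $X,Y$ are \emph{orthogonal} if $\Hom^*(X,Y)=0$.
Twists in orthogonal spherical objects commute, and each fixes the other object.
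If $X,Y$ are adjacent, their twists satisfy the braid relation, and
\begin{equation}\label{swap}
\s_YX\cong\s_X^{-1}Y
\end{equation}
is the non-split extension with subobject $X$ and quotient $Y$ \cite{ST}.

\subsection{Stability conditions}
All stability conditions are locally finite \cite{Bri07}.
The element $a+i\pi b\in\CC$ acts by adding $b$ to all phases and multiplying all $q$-masses by $e^aq^b$.
The map $m_q$ is continuous \cite{BDL1,HLR} and injective \cite{BDL1}, \cite[Proposition 4.1]{BBL}.
In type $ADE$ we also use the following facts.
\begin{enumerate}
\item The space $\Stab(\C_\Gamma)$ is a connected complex manifold of dimension $n$.
Every heart $\cP[\phi,\phi+1)$ of a stability condition is a braid translate of $\hrt$, and every spherical object is a braid translate of $P_1$ \cite[Theorems 1.1 and 1.2]{BDL2}.
\item The heart $\hrt$ is the category of finite-dimensional modules over the preprojective algebra of $\Gamma$, which is finite-dimensional.
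The stability conditions with heart $\hrt$ for which every $Z(P_i)$ lies in the open upper half-plane form an open set, on which the $Z(P_i)$ are global coordinates \cite{Bri09}.
\item For each stability condition, the stable objects are spherical, and there are finitely many semistable spherical objects up to shift.
\end{enumerate}
To see (3), note that the Euler form is the positive definite even form on the root lattice.
A stable object $A$ has $0<\chi(A,A)=2-\dim\Hom^1(A,A)$, so it is spherical.
A spherical object of $\hrt$ is a rigid module whose dimension vector is a root.
It therefore has an open orbit in one of finitely many module varieties, and each variety has finitely many open orbits.

\end{document}
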